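\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{{\cal E}}
\newcommand{\RR}{{\cal R}}
\newcommand{\LL}{{\cal L}}
\newcommand{\OO}{{\cal O}}
\newcommand{\re}{{\rm Re\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newtheorem{claim}{Claim}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}
\newtheorem{corollary}[claim]{Corollary}

\begin{document}
\vspace*{20mm}
\noindent
{\Large\bf Weakly coupled states on graphs\\[1mm] with arbitrary vertex couplings}

\vspace{10mm}
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small {\bf Abstract.} We study the operator $-d^2/dx^2+\lambda V$ on a graph with finitely many links, some of them semiinfinite, coupled in an arbitrary self--adjoint way. We find the exact number of eigenvalues that emerge from zero as $\lambda\to0+$, assuming only that the negative spectrum is finite for some $\lambda>0$. If it is finite for both signs of the coupling, each such eigenvalue $-\kappa^2$ obeys a law $\kappa\sim c\lambda^s$, and we determine all the families of exponents that can occur. For a nonnegative unperturbed operator there are exactly four exponents, $s=\frac12,\frac23,1,2$, and we compute the coefficients.}

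\vspace{10mm}
\noindent
A shallow potential on the line binds a particle unless its mean is repulsive \cite{Si,BGS,Kl1}. Exner \cite{Ex} extended this to a star of $N$ halflines with the ideal (Kirchhoff) coupling. For potentials in $L^1((1+x)dx)$ he showed that a single weakly coupled state appears when the mean is nonpositive, and found two terms of its asymptotics. (The space $L^2$ in his statement should be read as $L^1$.) Later work has dealt with metric trees \cite{Ko,EEK}, with a background potential having a zero--energy resonance \cite{Kl2,Go}, and with complex potentials \cite{BHSW}.

In these works the unperturbed zero--energy state is unique. A general vertex coupling can produce several resonances and eigenfunctions at zero simultaneously, with negative eigenvalues lying below them. For thresholds of Schr\"odinger operators in other dimensions see \cite{KlS}. The closest result on graphs known to us is due to Berkolaiko, Borisov, King and Royer \cite{BBKR}, following \cite{BBK}. They study a graph with a shrinking core, which after rescaling amounts to a small perturbation of the vertex conditions of a nonnegative Laplacian. They find two rates of escape, which correspond to our exponents $\frac12$ and $\frac23$. The latter is also familiar from models of a discrete level at a band edge \cite{TGP}.

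In this letter we extend the theorem of \cite{Ex} to all noncompact graphs with finitely many links and all self--adjoint couplings. The existence criterion becomes a formula for the number of weakly coupled states, valid whenever the negative spectrum is finite. The asymptotics becomes a complete list of possible power laws. Even for the ideally coupled star, the results remove the decay assumption from the criterion and weaken it in the expansion.

Let $\Gamma$ consist of finitely many links. Of these, $N\ge1$ are {\em leads}, that is, copies of $[0,\infty)$. The others are finite and form the core $K$, which may be empty. We collect the values of a function $\psi$ at all link ends into a vector $\Psi$, and its derivatives, taken into the links, into $\Psi'$. The general self--adjoint coupling \cite{KS,Ku} is given by a subspace $X$ and a Hermitian operator $\Lambda$ in $X$,
\begin{equation}\label{bc}
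\Psi\in X\,,\qquad \Psi'-\Lambda\Psi\perp X\,.
\end{equation}
These conditions also specify which ends meet; $\Gamma$ need not be connected.

Let $\EE$ be the Hilbert space of functions that are locally absolutely continuous on each link and satisfy $\psi'\in L^2$ and $\Psi\in X$, with the squared norm $\|\psi'\|^2+|\Psi|^2$. Let $\EE_c$ be the subspace of functions of bounded support. Put $\chi_R=1$ on $K$ and $\chi_R(x)=(1-x/R)_+$ on the leads. Since $\psi(x)=o(\sqrt x)$ on a lead, $\chi_R\psi\to\psi$ in $\EE$ as $R\to\infty$. The potential $V$ is real and integrable on bounded sets, and we set
$$
a[\psi]:=\|\psi'\|^2+(\Psi,\Lambda\Psi)\quad(\psi\in\EE)\,,\qquad
v[\psi]:=\int_\Gamma V|\psi|^2dx\quad(\psi\in\EE_c)\,.
$$
For a form $f$ on a space $\LL$ we denote by $n_-(f|\LL)$ and $n_\le(f|\LL)$ the maximal dimensions of subspaces on which $f$ is negative definite and nonpositive, respectively. We use two hypotheses:
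\begin{description}
\item{\em (p1)} $\;n_-(a+\lambda_0v|\EE_c)<\infty\,$ for some $\lambda_0>0$,
\item{\em (p2)} both $V$ and $-V$ satisfy {\em (p1)}.
\end{description}
If {\em (p1)} fails, the negative spectral subspace is infinite--dimensional for every $\lambda>0$ and there is nothing to count. We first collect the preliminaries. The second part of the following proposition is essentially known \cite{MV,DK}.

\begin{proposition}\label{forms}
(a) Assume (p1). For each $u\in\EE$ the limit $v[u]:=\lim_{R\to\infty}v[\chi_Ru]$ exists in $(-\infty,+\infty]$. The set $\EE_V$ on which it is finite is a Hilbert space, continuously embedded in $\EE$, in which $\EE_c$ is dense. For $0<\lambda<\lambda_0$ the form $t_\lambda:=a+\lambda v$ is bounded on $\EE_V$ and is the sum of a coercive and a compact form. On $\EE_V\cap L^2$ it is closed and bounded below, with core $\EE_c$.

(b) Condition (p2) holds iff on each lead $V_j=-Q_j'$ for a function $Q_j$ with
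$$
\tn{Q_j}^2:=\sup_{x\ge0}\,(1+x)\int_x^\infty Q_j(y)^2dy<\infty\,.
$$
In that case $v$ is bounded on $\EE=\EE_V$.
\end{proposition}
{\em Proof:} (a) The equation $\phi''=\lambda_0V\phi$ is nonoscillatory on each lead, because an interval containing two zeros of a solution in its interior supports a function with $a+\lambda_0v<0$. Choose $R_0$ and, on each lead, a real solution without zeros in $[R_0,\infty)$. Put $r=-\phi'/\phi$ there and $r=0$ elsewhere. Then $\lambda_0V=r^2-r'$ for $x>R_0$, and integration by parts gives
$$
\lambda_0v[\psi]=\|\psi'+r\psi\|^2-\|\psi'\|^2+\beta[\psi]\,,\qquad\psi\in\EE_c\,.
$$
Here $\beta$ consists of the integral of $\lambda_0V|\psi|^2$ over the remaining bounded part of $\Gamma$ and of the terms $r_j(R_0)|\psi_j(R_0)|^2$. Like $(\Psi,\Lambda\Psi)$, it is compact in $\EE$ and bounded by $\delta\|\psi'\|^2+C_\delta\|\psi\|^2$ for any $\delta>0$. Hence the limit exists, and it is finite iff $ru\in L^2$. We equip $\EE_V$ with the squared norm $\|u\|_\EE^2+\|ru\|^2$. Then $\chi_Ru\to u$ in $\EE_V$. The remaining claims follow because the principal part of $t_\lambda$ is $(1-\theta)\|\psi'\|^2+\theta\|\psi'+r\psi\|^2$ with $\theta=\lambda/\lambda_0$.

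(b) Under {\em (p2)} we have $\pm\lambda_0V=r_\pm^2-r_\pm'$ on $[R_0,\infty)$, with a common $\lambda_0$. The sum $\rho=r_++r_-$ obeys $\rho'=r_+^2+r_-^2\ge\frac12\rho^2$ on the whole of this halfline, which forces $-2/(x-R_0)\le\rho\le0$. Thus $\int_x^\infty r_+^2\le2/(x-R_0)$, and $\lambda_0Q=r_++\int_x^\infty r_+^2$ defines the required primitive.

Conversely, a lead contributes $Q(0)|\psi(0)|^2+2\re\int Q\bar\psi\psi'$ to $v[\psi]$. This is bounded on $\EE$ by the Hardy inequality $\|Q\psi\|\le2\tn Q\,\|\psi'\|$, valid for $\psi(0)=0$ \cite{Mu}. Since $a$ is coercive up to a form of finite rank, {\em (p2)} follows. \quad\QED

\vspace{3mm}
For instance, {\em (p2)} holds for $V_j\in L^1((1+x)dx)$, for $V_j=\OO(x^{-2})$, and for $V_j=(1+x)^{-1}\sin x$. Condition {\em (p1)} allows us to add an arbitrary nonnegative potential.

Let $H(\lambda)$ be the operator associated with $t_\lambda$, and let $H(0)$ be the Laplacian with the coupling (\ref{bc}). The latter has $n:=n_-(a|\EE)$ negative eigenvalues. The null space $Z$ of $a$ consists of the bounded solutions of $u''=0$ which obey (\ref{bc}). We put $Z_*:=\{u\in Z:Vu=0\}$ and define the increasing sequence of spaces
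$$
\RR_1:=Z\,,\qquad
\RR_{k+1}:=\{u\in\EE:\ u\ \mbox{obeys (\ref{bc}) and}\ u''=Vy\ \mbox{for some}\ y\in\RR_k\}\,.
$$
We shall see that their union $\RR$ equals $\RR_{2n+2}$, so it has finite dimension. Our first result counts the weakly coupled states.

\begin{theorem}\label{count}
Assume (p1). For all sufficiently small $\lambda>0$ the negative spectrum of $H(\lambda)$ consists of exactly $n+\nu$ eigenvalues, counted with multiplicity, where
\begin{equation}\label{nu}
\nu=n_\le(v|\RR/Z_*)-n_\le(a|\RR/Z)\,.
\end{equation}
If $n=0$, this reduces to $\nu=n_\le(v|Z/Z_*)$. As $\lambda\to0+$, the lowest $n$ eigenvalues converge to those of $H(0)$, and the other $\nu$ tend to zero.
\end{theorem}

We write these $\nu$ eigenvalues as $-\kappa_i(\lambda)^2$ with $\kappa_1\ge\dots\ge\kappa_\nu>0$. The second result says how fast they can tend to zero.

\begin{theorem}\label{laws}
(a) Assume (p2). Then
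$$
\kappa_i(\lambda)=c_i\,\lambda^{p_i/q_i}\,(1+o(1))\,,\qquad i=1,\dots,\nu\,,
$$
where $c_i>0$ and $p_i,q_i$ are coprime positive integers such that
\begin{equation}\label{adm}
q_i\le3\,,\qquad p_i\ \mbox{is even if}\ q_i=3\,,\qquad
\sum_{i=1}^\nu\left\lfloor\frac{p_i-1}2\right\rfloor\le n\,.
\end{equation}
(b) Conversely, every $n\ge0$ and every finite family of coprime pairs $(p_i,q_i)$ obeying (\ref{adm}) are realized by some graph, some coupling, and a bounded potential of bounded support.
\end{theorem}

Thus at most $n$ of the states have an exponent other than $\frac12,\frac23,1,2$, and the largest possible exponent is $2n+2$.

The proof of Theorem~\ref{count} counts nonpositive directions in algebraic eigenspaces, an idea familiar from instability index theorems such as that of \cite{LZ}. It rests on Pontryagin's theorem \cite{Po}, \cite[Chap.~IX]{Bo}: a bounded self--adjoint operator $S$ in a Pontryagin space $(\Pi,f)$ of negative index $m$ has an $m$--dimensional nonpositive invariant subspace on which its spectrum lies in the closed upper halfplane. The algebraic eigenspaces $\LL_\mu(S)$ and $\LL_{\mu'}(S)$ are orthogonal if $\mu'\ne\bar\mu$, and no nonpositive subspace has dimension greater than $m$. Consequently,
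\begin{equation}\label{pont}
m=\sum_{\im\mu\ge0}n_\le(f|\LL_\mu(S))\,.
\end{equation}

\noindent
{\em Proof of Theorem~\ref{count}:} We first show that $\ker t_\lambda=Z_*$ for all small $\lambda>0$. Otherwise there are $\psi_i\in\ker t_{\lambda_i}\setminus Z_*$ for infinitely many distinct $\lambda_i\in(0,\lambda_0/2)$. They satisfy $\psi_i''=\lambda_iV\psi_i$ and $V\psi_i\ne0$.

These functions are linearly independent. Indeed, suppose that a finite sum $\sum\alpha_i\psi_i$ vanishes a.e.\ on $\Omega=\{V\ne0\}$. The derivative of an absolutely continuous function vanishes a.e.\ on its zero set. Using this twice, we get $\sum\alpha_i\lambda_i\psi_i=0$ a.e.\ on $\Omega$. By iteration the same holds with any power of $\lambda_i$, so $\alpha_iV\psi_i=0$ and $\alpha_i=0$.

Moreover, the $\psi_i$ are mutually orthogonal with respect to both $a$ and $v$, and $t_{\lambda_0/2}[\psi_i]=(1-\lambda_0/(2\lambda_i))\,a[\psi_i]$. Hence one of the forms $a$ and $t_{\lambda_0/2}$ is nonpositive on an infinite--dimensional subspace. This is impossible, since each is coercive up to a compact form.

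Fix now $\lambda$ such that $\ker t_{\lambda'}=Z_*$ for $0<\lambda'\le\lambda$, and write $t=t_\lambda$. Then
$$
\Pi_0:=(\EE/Z,\,a)\,,\qquad\Pi_1:=(\EE_V/Z_*,\,t)
$$
are Pontryagin spaces. Their negative indices are $n$ and the number $n_\lambda$ of negative eigenvalues of $H(\lambda)$. For $u\in\EE$ define $Su\in\Pi_1$ by
$$
t(\eta,Su)=a(\eta,u)\,,\qquad\eta\in\EE_V\,.
$$
By density $\ker S=Z$. The induced map $\Pi_0\to\Pi_1$ is the adjoint $J^+$ of the natural map $J:\Pi_1\to\Pi_0$. We apply (\ref{pont}) to $S_0=JJ^+$ and $S_1=J^+J$ and compare the terms.

For $\mu\ne0$, $J$ is a bijection of $\LL_\mu(S_1)$ onto $\LL_\mu(S_0)$, and $a[J\psi]=t(\psi,S_1\psi)$. If $\mu$ is nonreal, both spaces are neutral, so they contribute equally. If $\mu>0$, the binomial series, which terminates on each vector, defines a $t$--symmetric bijection $S_1^{1/2}$ of $\LL_\mu(S_1)$. Then $a[J\psi]=t[S_1^{1/2}\psi]$, and the contributions again agree. Finally, no $\mu<0$ is an eigenvalue, because an eigenvector would belong to $\ker t_{\lambda'}$ with $\lambda'=\lambda|\mu|/(1+|\mu|)<\lambda$.

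To treat $\mu=0$, we regard $S$ as an operator in $\EE/Z_*$ and show by induction that $\ker S^k=\RR_k/Z_*$. This is true for $k=1$. Note that $u\in\RR_{k+1}$ iff there is $y\in\RR_k$ with
\begin{equation}\label{chain}
a(\eta,u)=\lambda v(\eta,y)\,,\qquad\eta\in\EE_c\,.
\end{equation}
If $Su=y\in\RR_k$, then (\ref{chain}) holds with $u-y$ in place of $u$, so $u\in\RR_{k+1}$. Conversely, assume (\ref{chain}). The choice $\eta=\chi_R^2y$ shows that $v[\chi_Ry]$ stays bounded, so $y\in\EE_V$. Then $S(u+y)=y$, and $Su=y-Sy\in\ker S^k$. This completes the induction, and we obtain
$$
\LL_0(S_0)=\RR/Z\,,\qquad\LL_0(S_1)=(\RR\cap\EE_V)/Z_*\,.
$$
On the latter space $\lambda v[\psi]=t[(I-S_1)^{1/2}\psi]$, so $t$ and $v$ have the same index $n_\le$ there. Subtracting the two identities (\ref{pont}), we get $n_\lambda-n=\nu$.

The first $\lfloor l/2\rfloor$ vectors of a Jordan chain of $S_0$ of length $l$ span a neutral subspace. Hence $l\le2n+1$, which gives $\RR=\RR_{2n+2}$.

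Let $n=0$, and let $\LL$ be the invariant subspace of $S_1$ given by Pontryagin's theorem. The terms with $\mu\ne0$ vanish, so $S_1$ is nilpotent on $\LL$. It is also symmetric with respect to the semidefinite form $t|_\LL$, and therefore $a[\psi]=t(\psi,S_1\psi)=0$ on $\LL$. Since $a\ge0$, this gives $\LL\subset Z/Z_*$, and
$$
n_\lambda\le n_\le(v|Z/Z_*)\le n_\le(v|\RR/Z_*)=n_\lambda\,.
$$
The last assertion follows from the minimax principle. Indeed, $t_\lambda\to a$ on $\EE_c$, while $t_\lambda=(1-\theta)a+\theta t_{\lambda_0/2}\ge(1-\theta)a-C\theta\|\cdot\|^2$ with $\theta=2\lambda/\lambda_0$. \quad\QED

\vspace{3mm}
Under {\em (p2)} the resolvent need not continue analytically through the threshold. The next lemma allows us to compare $H(\lambda)$ with an analytic problem. For a single lead and $\kappa\ge0$, let $w(\kappa,\lambda)$ be the infimum of
$$
\int_0^\infty\left(|\psi'|^2+\lambda V|\psi|^2+\kappa^2|\psi|^2\right)dx
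$$
over functions of bounded support with $\psi(0)=1$.

\begin{lemma}\label{lead}
Let $V=-Q'$ with $\tn Q<\infty$. Let $\lambda>0$, $0<\kappa\le1$ and $L:=1+|\ln\kappa|$. If $\lambda L$ is small enough, the above form is nonnegative on functions with $\psi(0)=0$, also for $\kappa=0$, and
\begin{align*}
w(0,\lambda)&=\lambda Q(0)-\lambda^2\|Q\|^2+\OO(\lambda^3)\,,\\
\frac{w(\kappa,\lambda)-w(0,\lambda)}\kappa
&=1-2\lambda\int_0^\infty Q(x)e^{-2\kappa x}dx+\OO(\lambda^2L^2)=1+\OO(\lambda L)\,.
\end{align*}
\end{lemma}
{\em Proof:} We have $|\int_x^\infty r_1r_2|\le\tn{r_1}\,\tn{r_2}/(1+x)$ and $\tn{(1+x)^{-1}}=1$. By the contraction principle, the equation
$$
r(x)=\lambda Q(x)-\int_x^\infty r(y)^2dy
$$
has for small $\lambda$ a solution with $\tn r\le2\lambda\tn Q$. It obeys $\lambda V=r^2-r'$ and $r=\lambda Q+\OO(\lambda^2/(1+x))$. The Schwarz inequality on dyadic intervals gives $\int_0^x|r|\le C\lambda\ln(2+x)$.

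Put $\phi=\exp(-\int_0^xr)$ and $\psi=\phi f$. Integration by parts turns the form into
$$
r(0)|f(0)|^2+I[f]\,,\qquad I[f]:=\int_0^\infty\phi^2\left(|f'|^2+\kappa^2|f|^2\right)dx\,,
$$
which proves the nonnegativity. For $\kappa=0$ the infimum of $I$ under $f(0)=1$ is zero, because $\int_0^\infty\phi^{-2}=\infty$. Hence $w(0,\lambda)=r(0)=\lambda Q(0)-\|r\|^2$, and the first formula follows.

For $\kappa>0$ put $\overline h:=2\kappa\int_0^\infty he^{-2\kappa x}dx$. We claim that
$$
\kappa\big/\,\overline{\phi^{-2}}\;\le\;w(\kappa,\lambda)-w(0,\lambda)\;\le\;\kappa\,\overline{\phi^2}\,.
$$
The upper bound comes from cutting off $f=e^{-\kappa x}$. The lower one is the Schwarz inequality applied to $1=\int_0^\infty(\kappa f-f')e^{-\kappa x}dx$. Finally,
$$
\phi^{\pm2}=1\mp2\int_0^xr+\OO\!\left(\lambda^2(2+x)^{C\lambda}\ln^2(2+x)\right),
$$
so $\overline{\phi^{\pm2}}=1\mp2\int_0^\infty re^{-2\kappa x}dx+\OO(\lambda^2L^2)$. The last integral is $\OO(\lambda L)$ and differs from $\lambda\int_0^\infty Qe^{-2\kappa x}dx$ by $\OO(\lambda^2L)$. \quad\QED

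\vspace{3mm}
\noindent
{\em Proof of Theorem~\ref{laws}(a):} We may assume $Z\ne\{0\}$. Introduce the bounded forms on $\EE$,
$$
g_1[\psi]:=\sum_{j=1}^N|\psi_j(0)|^2,\qquad g_2[\psi]:=\int_K|\psi|^2dx\,,\qquad
\tau(\kappa,\lambda):=a+\lambda v+\kappa g_1+\kappa^2g_2\,,
$$
where the sum runs over the leads. Let $T(\kappa,\lambda)$ be the operator in $\EE$ representing $\tau$. The compression of $T(0,0)$ to $Z^\perp$ is invertible and has negative index $n$. Hence the Schur complement $F(\kappa,\lambda)$ of $T$ on $Z$ is holomorphic near the origin of $\mathbb C^2$. We have $\dim\ker T=\dim\ker F$, and $n_-(\tau)=n+n_-(F)$ for real arguments. Put $D:=\det F$.

Let $\lambda$ be small and real, and $0\ne\psi\in\ker T(\kappa,\lambda)$. Then $g_1[\psi]+g_2[\psi]>0$. Otherwise $\psi$ would vanish on $K$ and at all link ends, and we would have $\tau[\psi]\ge\frac12\|\psi'\|^2>0$. Since $\im\tau[\psi]=\im\kappa\,(g_1[\psi]+2\re\kappa\,g_2[\psi])$, we conclude that
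\begin{equation}\label{real}
D(\kappa,\lambda)\ne0\qquad\mbox{if $\lambda$ is real, $\re\kappa>0$ and $\im\kappa\ne0$}\,.
\end{equation}
For the same reason $\partial_\kappa F$ is positive definite on $\ker F$ when $\kappa>0$. The order of a positive zero of $D(\cdot,\lambda)$ therefore equals $\dim\ker F$, and $n_-(F)$ drops there by this amount.

By (\ref{real}), $D(\cdot,0)$ is not identically zero. Choose a small $\kappa_0>0$ such that it has no zeros with $0<|\kappa|\le\kappa_0$. Since $\tau(\kappa,0)\ge a$, we have $F(\kappa,0)>0$ for $0<\kappa\le\kappa_0$, and thus $F(\kappa_0,\lambda)>0$ for small $\lambda$. On the other hand, $n_-(\tau(\kappa,\lambda))\to n_-(t_\lambda)=n+\nu$ as $\kappa\to0+$. So for small $\lambda>0$ the function $D(\cdot,\lambda)$ has exactly $\nu$ zeros $z_1(\lambda)\ge\dots\ge z_\nu(\lambda)$ in $(0,\kappa_0)$, and
\begin{equation}\label{zeros}
n_-(\tau(\kappa,\lambda))=n+\#\{i:z_i(\lambda)>\kappa\}\,,\qquad0<\kappa<\kappa_0\,.
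\end{equation}
By the theorems of Weierstrass and Puiseux, all small zeros of $D(\cdot,\lambda)$ are convergent series in a fractional power of $\lambda$. Such a series, if positive along a sequence $\lambda\to0+$, is positive for all small $\lambda>0$, and the positive ones are eventually ordered. Hence each $z_i$ is such a series, $z_i(\lambda)=c_i\lambda^{p_i/q_i}(1+o(1))$ with $c_i>0$ and $p_i,q_i$ coprime.

Next we show that $\kappa_i/z_i\to1$. The number ${\cal N}(\kappa,\lambda)$ of eigenvalues of $H(\lambda)$ below $-\kappa^2$ is the negative index of $t_\lambda+\kappa^2\|\cdot\|^2$ on $\EE_c$. This index is unchanged if the contribution of the $j$th lead is replaced by its infimum $w_j(\kappa,\lambda)|\psi_j(0)|^2$. The same replacement in $\tau$ gives $(w_j(0,\lambda)+\kappa)|\psi_j(0)|^2$. For any $\delta>0$, Lemma~\ref{lead} thus yields
$$
n_-\big(\tau((1+\delta)\kappa,\lambda)\big)\le{\cal N}(\kappa,\lambda)\le n_-\big(\tau((1-\delta)\kappa,\lambda)\big)
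$$
once $\lambda L$ is small enough. We may take $\kappa=z_i/(1\pm2\delta)$, since $z_i$ behaves as a power of $\lambda$. By (\ref{zeros}) we get $z_i/(1+2\delta)<\kappa_i\le z_i/(1-2\delta)$ for small $\lambda$.

The restriction on $q_i$ comes from a variant of Rellich's argument for the analyticity of Hermitian eigenvalues, cf.\ \cite[Sec.~II.6]{Ka}. We drop the index $i$. Continuing the series $z(\lambda)$ to $e^{i\pi j}\lambda$, with an integer $j$, we obtain zeros of $D(\cdot,(-1)^j\lambda)$ whose argument tends to $\pi jp/q$ as $\lambda\to0+$. By (\ref{real}) this angle cannot lie in $(0,\pi/2)$ modulo $2\pi$. If $p$ is odd, we can make it equal to $\pi/q$, so $q\le2$. If $p$ is even, then $q$ is odd and we can make the angle equal to $2\pi/q$, so $q$ is $1$ or $3$.

To restrict the $p_i$ we exchange the roles of the variables. Invert each of the distinct series $z_i$ in the form $\lambda=h(\kappa)=(\kappa/c)^{q/p}(1+o(1))$. If this series occurs $m$ times among the $z_i$, then $\dim\ker F(\kappa,h(\kappa))=m$. The identical vanishing of minors is preserved by analytic continuation. So the kernel has dimension at least $m$ also along
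$$
h^{(j)}(\kappa):=h(e^{2\pi ij}\kappa)\,,\qquad j=0,\dots,p-1\,.
$$
The phases of the leading coefficients of these series run through all $p$th roots of unity. Hence $\lfloor(p-1)/2\rfloor$ of them have the leading coefficient in the open upper halfplane.

Different pairs $(h,j)$ give different series: the leading term of $h^{(j)}$ determines $p$, $q$ and $j$, and continuing back we recover $h$. For a fixed small $\kappa>0$ we therefore obtain distinct points $\lambda_l$ with $\im\lambda_l>0$ such that
$$
\sum_l\dim\ker T(\kappa,\lambda_l)\ge\sum_{i=1}^\nu\left\lfloor\frac{p_i-1}2\right\rfloor.
$$
Write $T(\kappa,\lambda)=T_0+\lambda B$. The space $(\EE,\tau(\kappa,0))$ is a Pontryagin space of negative index $n$, and $T_0^{-1}B$ is self--adjoint in it. The above kernels are eigenspaces of this operator for the eigenvalues $-1/\lambda_l$, which lie in the upper halfplane. Their sum is direct and neutral, so its dimension is at most $n$. \quad\QED

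\begin{remark}{\rm
By (\ref{real}), every branch $\kappa\sim c\lambda^s$ of $D=0$ with $c>0$ is real, and hence is one of the $z_i$. For any $n$, the exponents and coefficients can therefore be read off the Newton polygon of $D$. The $c_i$ are the positive roots of the polynomials attached to its edges, with their multiplicities.}
\end{remark}

For the converse we need building blocks on which the potential acts only in a high order.

\begin{lemma}\label{block}
For each integer $k\ge1$ and either sign there are a compact graph, a coupling, a piecewise constant potential, and a linear functional $x_0$ of the boundary values with the following property. For small $\kappa$ and $\lambda$ the form $a+\lambda v+\kappa^2g_2$ is nondegenerate on $\{x_0=0\}$, with negative index
$$
n_k^-=\lfloor(k-1)/2\rfloor\,,\qquad n_k^+=k-1-n_k^-\,,
$$
respectively, and its Schur complement is $f^\pm|x_0|^2$, where
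$$
f^\pm=\pm\lambda^k+\OO(\lambda^{2k})+(\gamma_\pm+o(1))\,\kappa^2,\qquad\gamma_\pm>0\,.
$$
\end{lemma}
{\em Proof:} Let $\mu=(\mu_1,\dots,\mu_{2k-1})$ be a real vector close to the one with $\mu_k=\pm1$ and all other entries zero. Consider the Hankel matrices
$$
M:=-(\mu_{i+j})_{i,j=1}^{k-1}\,,\qquad W:=(\mu_{i+j+1})_{i,j=0}^{k-1}\,.
$$
The matrix $M$, absent for $k=1$, is close to $\mp$ the antidiagonal unit matrix. So it is invertible, with $n_k^\pm$ negative eigenvalues.

Put $P(\lambda):=(0\oplus M)+\lambda W$, acting on $x=(x_0,\dots,x_{k-1})$. For $x=(1,\lambda,\dots,\lambda^{k-1})$ we have $(Px)_0=\sum_{j=1}^k\mu_j\lambda^j$, and $(Px)_i=\mu_{i+k}\lambda^k$ for $i\ge1$. The Schur complement of $P$ on the coordinate $x_0$ is therefore
\begin{equation}\label{jet}
x^{\rm T}Px+\OO(\lambda^{2k})=\sum_{j=1}^{2k-1}\mu_j\lambda^j+\OO(\lambda^{2k})\,.
\end{equation}

Now put $C_\pm:=\frac12(W\pm I)$, so that $C_+^2-C_-^2=W$ and $C_+-C_-=I$. Take $2k$ links of length $\ell$ with free outer ends. Let $V=1/\ell$ on the first $k$ of them and $V=-1/\ell$ on the others. Require the values at the inner ends to be of the form $(C_+x,C_-x)$ with $x\in\mathbb C^k$, and let $(\Psi,\Lambda\Psi)=(x,(0\oplus M)x)$. Minimizing on each link with a prescribed inner value, we reduce $a+\lambda v+\kappa^2g_2$ to the matrix
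$$
(0\oplus M)+\omega(\kappa^2+\lambda/\ell)\,C_+^2+\omega(\kappa^2-\lambda/\ell)\,C_-^2\,,\qquad
\omega(\zeta):=\sqrt\zeta\,\tanh(\ell\sqrt\zeta)\,.
$$
Let $f$ be its Schur complement on $x_0$. At $\kappa=0$ the matrix is analytic in $(\mu,\ell,\lambda)$ up to $\ell=0$, where it equals $P(\lambda)$. By (\ref{jet}), the map which sends $\mu$ to the Taylor coefficients of $f|_{\kappa=0}$ of orders $1,\dots,2k-1$ is the identity at $\ell=0$. The implicit function theorem thus provides, for a small $\ell>0$, a vector $\mu$ with $f|_{\kappa=0}=\pm\lambda^k+\OO(\lambda^{2k})$. Finally, the derivative of $f$ with respect to $\kappa^2$ at the origin is $\ell\,(C_+^2+C_-^2)_{00}>0$. \quad\QED

\vspace{3mm}
\noindent
{\em Proof of Theorem~\ref{laws}(b):} We first realize a single pair $(p,q)$ with $\nu=1$ and $n=\lfloor(p-1)/2\rfloor$. In each case we use one lead with $V=0$, for which $w=\kappa$.

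For $q=1$ take the block with $k=p$ and the minus sign, and attach the lead with the boundary value $x_0$. The small eigenvalues are given by $f^-+\kappa=0$, so $\kappa\sim\lambda^p$. For $q=2$ take the same block and decouple the lead by the Dirichlet condition. The equation is now $f^-=0$, so $\gamma_-\kappa^2\sim\lambda^p$. In both cases $n=n_p^-$, and $\nu=1$ because $f^-<0$ at $\kappa=0$ for small $\lambda>0$.

For $q=3$ write $p=2k$, take both blocks of order $k$, and attach the lead with the boundary value $x_0^++x_0^-$. The reduced form is $f^+|x_0^+|^2+f^-|x_0^-|^2+\kappa|x_0^++x_0^-|^2$. Thus $n=n_k^++n_k^-=k-1$ and $\nu=1$. Since $\kappa^2\lambda^k\le\kappa^{1/2}(\kappa^3+\lambda^{2k})$, the determinant is
\begin{equation}\label{cubic}
f^+f^-+\kappa(f^++f^-)=(\gamma_++\gamma_-)\kappa^3-\lambda^{2k}+o(\kappa^3+\lambda^{2k})\,,
\end{equation}
so $(\gamma_++\gamma_-)\kappa^3\sim\lambda^p$.

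A disjoint union of such graphs realizes any admissible family. To increase $n$ without changing $\nu$, we add leads with $V=0$ and $\psi'(0)=-\psi(0)$. The case $n=\nu=0$ is realized by a Dirichlet lead. \quad\QED

\begin{remark}{\rm
The exponent $\frac23$ occurs already on a star with three links. Take a lead and two links of unit length with free outer ends. At the vertex let the values sum to zero and the derivatives coincide. Put $V=1$ and $V=-1$ on the two finite links. The left side of (\ref{cubic}), with $f^\pm=\omega(\kappa^2\pm\lambda)$ and $\ell=1$, gives $\kappa^3\sim\lambda^2/2$.

If we also put $V=1$ on the lead, the factor $\kappa$ in front of $f^++f^-$ becomes $(\kappa^2+\lambda)^{1/2}$. At $\kappa=c\lambda^{3/4}$ the determinant is then $(2c^2-1+o(1))\lambda^2$, so $\kappa\sim2^{-1/2}\lambda^{3/4}$. Hence {\em (p2)} cannot be replaced by {\em (p1)} in Theorem~\ref{laws}. We do not classify the laws that occur under {\em (p1)} alone.}
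\end{remark}

When $H(0)\ge0$, the coefficients can be expressed through a few forms on $Z$. Let $Z_0:=\{u\in Z:g_1[u]=0\}$ be the space of zero--energy eigenfunctions. Let $Z_1$ and $Z_{00}$ be the null spaces of the restrictions of $v$ to $Z$ and to $Z_0$, respectively. The formulae
\begin{align*}
b[u]&:=\sup_{y\in Z}\big(2\re v(y,u)-g_1[y]\big)\,,\qquad u\in Z_{00}\,,\\
d[u]&:=\sup_{y\in\EE}\big(2\re v(y,u)-a[y]\big)\,,\qquad u\in Z_1\,,
\end{align*}
define finite nonnegative quadratic forms.

\begin{theorem}\label{coeff}
Assume (p2) and $n=0$. For all but finitely many $c>0$, the number of indices $i$ with $\kappa_i(\lambda)>c\lambda^s$ for all small $\lambda>0$ equals
$$
\begin{array}{ll}
n_-(v+c^2g_2|Z_0)&\quad\mbox{for}\ s=\frac12\,,\\[1mm]
n_-(v|Z_0)+n_-(c^3g_2-b|Z_{00})&\quad\mbox{for}\ s=\frac23\,,\\[1mm]
n_-(v+cg_1|Z)+n_-(c^2g_2-d|Z_0\cap Z_1)&\quad\mbox{for}\ s=1\,,\\[1mm]
n_-(v|Z)+n_-(cg_1-d|Z_1)&\quad\mbox{for}\ s=2\,.
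\end{array}
$$
Hence the coefficients $c_i$ belonging to the exponent $s$ are the points where the corresponding expression jumps, each repeated according to the size of the jump.
\end{theorem}
{\em Proof:} By (\ref{zeros}) we have to find $n_-(\tau(c\lambda^s,\lambda))$. For $u\in Z_0\cap Z_*$ we have $\tau(\cdot,u)=\kappa^2g_2(\cdot,u)$. So we may replace $\EE$ by the $g_2$--orthogonal complement of $Z_0\cap Z_*$ without changing any of the indices involved, and assume that $Z_0\cap Z_*=\{0\}$.

The operator representing $g_1$ maps $u$ to a vector of norm $\OO(g_1[u]^{1/2})$. Expanding the Schur complement, we therefore get
$$
F[u]=\lambda v[u]+\kappa g_1[u]+\kappa^2g_2[u]-\lambda^2\tilde d[u]
+o\big(\kappa g_1[u]+(\kappa^2+\lambda^2)\|u\|_\EE^2\big)\,,
$$
where $\tilde d[u]:=\sup_{y\perp Z}(2\re v(y,u)-a[y])$ coincides with $d[u]$ on $Z_1$. Choose decompositions
$$
Z=Z_0\oplus Z'=(Z_0\cap Z_1)\oplus Z^\sharp=Z_1\oplus Z^\flat,\qquad Z_0=Z_{00}\oplus Z'',
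$$
and label the components of a vector accordingly. Put $\kappa=c\lambda^s$ and substitute for $u$, in the four cases respectively,
\begin{gather*}
\lambda^{-1/2}u_0+\lambda^{-1/4}u'\,,\qquad
\lambda^{-2/3}u_{00}+\lambda^{-1/2}u''+\lambda^{-1/3}u'\,,\\
\lambda^{-1}u_{01}+\lambda^{-1/2}u^\sharp\,,\qquad
\lambda^{-1}u_1+\lambda^{-1/2}u^\flat\,.
\end{gather*}
In each case the remainder tends to zero, and $F[u]$ converges to
\begin{gather*}
(v+c^2g_2)[u_0]+cg_1[u']\,,\qquad
c^2g_2[u_{00}]+2\re v(u',u_{00})+cg_1[u']+v[u'']\,,\\
(c^2g_2-d)[u_{01}]+(v+cg_1)[u^\sharp]\,,\qquad
(cg_1-d)[u_1]+v[u^\flat]\,,
\end{gather*}
respectively. In the second form, minimization over $u'$ leaves $(c^2g_2-c^{-1}b)[u_{00}]+v[u'']$. The four limits thus have the stated negative indices.

It remains to check that they are nondegenerate for all but finitely many $c$. This is clear for the blocks containing $g_2$, which is positive definite on $Z_0$. The block $v+cg_1$ on $Z^\sharp$ is nondegenerate at $c=\sqrt{-1}$, because a null vector would lie in $Z_0\cap Z_1$. So is $cg_1-d$ on $Z_1$, because a null vector would satisfy $g_1[u]=d[u]=0$ and hence lie in $Z_0\cap Z_*$. Their determinants are therefore nonzero polynomials in $c$. \quad\QED

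\vspace{3mm}
The first two lines are the counterparts, for potentials, of the formulae obtained in \cite{BBKR} for a shrinking core. To conclude, we return to the graph considered in \cite{Ex}.

\begin{corollary}\label{star}
Let $\Gamma$ be a star of $N$ leads with the ideal coupling, and let $V\ne0$ satisfy (p1). Then the limit
$$
\langle V\rangle:=\lim_{R\to\infty}\,\sum_{j=1}^N\int_0^RV_j(x)\left(1-\frac xR\right)^2dx
$$
exists in $(-\infty,+\infty]$. For small $\lambda>0$ the operator $H(\lambda)$ has one negative eigenvalue $-\kappa(\lambda)^2$ if $\langle V\rangle\le0$, and none otherwise. If (p2) holds and $\langle V\rangle\le0$, then with $c:=-\langle V\rangle/N$,
\begin{equation}\label{two}
\kappa(\lambda)=c\lambda+\frac{\lambda^2}N\sum_{j=1}^N\int_0^\infty\left(Q_j(x)^2+2c\,Q_j(x)e^{-2c\lambda x}\right)dx+\OO(\lambda^3\ln^2\lambda)\,.
\end{equation}
\end{corollary}
{\em Proof:} Here $n=0$, $Z$ consists of the constants, $Z_*=\{0\}$ and $v[1]=\langle V\rangle$, so Theorem~\ref{count} gives the criterion. Under {\em (p2)} we have $\langle V\rangle=\sum_jQ_j(0)$. By Theorem~\ref{coeff}, $\kappa$ is of order $\lambda$ if $c>0$ and of order $\lambda^2$ if $c=0$. Hence $L=\OO(|\ln\lambda|)$, and Lemma~\ref{lead} turns the eigenvalue condition $\sum_jw_j(\kappa,\lambda)=0$ into
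$$
N\kappa=Nc\lambda+\lambda^2\sum_j\|Q_j\|^2+2\lambda\kappa\sum_j\int_0^\infty Q_je^{-2\kappa x}dx+\OO(\lambda^3L^2)\,.
$$
If $c=0$, the third term on the right is $\OO(\lambda^3L)$. If $c>0$, then $\kappa=c\lambda+\OO(\lambda^2L)$, and the $\kappa$--derivative of $\kappa\int_0^\infty Q_je^{-2\kappa x}dx$ is $\OO(L)$. So we may replace $\kappa$ by $c\lambda$ in that term. \quad\QED

\vspace{3mm}
If $V_j\in L^1((1+x)dx)$, then $Q_j(x)=\int_x^\infty V_j$ is integrable, and (\ref{two}) reproduces the two terms found in \cite{Ex}, with the remainder $o(\lambda^2)$. The remainder $\OO(\lambda^3)$ stated there requires faster decay. For $V_j=-(1+x)^{-5/2}$, for instance, (\ref{two}) contains a term of order $\lambda^{5/2}$.

\vspace{5mm}
\end{document}
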